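\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newcommand\ot{\otimes}
\newcommand\ol{\overline}
\newcommand\tR{\times_R}
\newcommand\nt{\diamond}
\newcommand\eps{\varepsilon}
\newcommand\sw[1]{{}_{(#1)}}
\newcommand\so[1]{^{(#1)}}
\newcommand\se[1]{{}_{[#1]}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\id{id}

\begin{document}
\title{Weak bialgebras and bialgebroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the correspondence between weak bialgebras and
$\tR$-bialgebras over a Frobenius-separable algebra $R$. The axioms of a weak
bialgebra say exactly that two subalgebras contain the legs of $\Delta(1)$ and
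are complements of one and the same left ideal. Takeuchi's product $H\tR H$ is a
corner of $H\ot H$. Both directions of the correspondence are read off from these
two facts, with no antipode and no finiteness assumption on $H$.
\end{abstract}
\maketitle

\section{Introduction}

There are two established ways to give a bialgebra many objects. In Takeuchi's
$\tR$-bialgebras \cite{Tak}, also known as bialgebroids, an algebra $R$ of
objects is part of the data, and the comultiplication takes values in a tensor
product over $R$. In the weak bialgebras of B\"ohm, Nill and Szlach\'anyi
\cite{BS,BNS}, the comultiplication takes values in the ordinary tensor square
but need not preserve the unit, and $R$ has to be extracted from $\Delta(1)$.

This note reproves the main result of Schauenburg's paper \cite{Sch}:
\emph{to give a weak bialgebra is to give an algebra $R$, an idempotent Frobenius
system on $R$, and a $\tR$-bialgebra.} We obtain the Frobenius system
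\cite[Prop.~4.2]{Sch}, both constructions with the same formulas
\cite[Thms.~5.1, 5.5]{Sch}, and the fact that they are mutually inverse
\cite[Rem.~5.6]{Sch}.

The result is also due to Szlach\'anyi \cite[Secs.~1.2, 1.3]{Szl}. Etingof and
Nikshych \cite{EN} passed from weak Hopf algebras to bialgebroids, and Kadison and
Szlach\'anyi \cite[Prop.~9.4]{KS} proved the opposite direction. There are later
categorical versions, in terms of monads \cite{BLS} and of duoidal categories
\cite{BGL}. The usual route to the base algebra goes through a calculus of
identities for the counital maps; see \cite[Sec.~2]{Nil}, \cite[Sec.~4]{Sch} or
\cite[Sec.~1]{BCJ}. In \cite{Sch} this is followed by two separate verifications
of the axioms, one for each direction.

We replace the calculus by a criterion. An algebra and coalgebra $H$ with
multiplicative comultiplication has two evident commuting subalgebras $A,B$ and
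an evident left ideal $N$. By Proposition~\ref{criterion}, it is a weak
bialgebra if and only if
\[
 \Delta(1)\in B\ot A\qquad\text{and}\qquad H=A\oplus N=B\oplus N .
\]
The base algebra is then $A$, the anti-isomorphism $A\to B$ is congruence modulo
$N$, and the counit of the bialgebroid is the representation of $H$ on $H/N$. In
the other direction, the criterion can be checked by inspection. The coalgebra
axioms are transferred only once, in an equivalence that serves both directions
(Lemma~\ref{transfer}).

Several ingredients are known, most of them from Nill's study of the
finite-dimensional case \cite{Nil}. The module $H/N$ is his unit representation,
which he also realizes on the counital subalgebras, and our argument that $A$ and
$B$ commute is his \cite[Sec.~2]{Nil}. The reading of the unit axioms as conditions
on the legs of $\Delta(1)$ is in \cite[Thm.~3.5]{Nil} and \cite[Sec.~1]{BCJ}; the
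latter also treats the counit axioms dually, inside $H^*$. That the kernel of the
target counital map is a left ideal is noted in \cite[Sec.~2.2]{BNS}. The
splitting of a tensor product by a separability idempotent is used in
\cite{Szl,KS,Sch}, and a related description of $\tR$ is in \cite{BGL}. We
combine this splitting with the standard computation of the idealizer of a right
ideal generated by an idempotent. What we add is the criterion in the form above,
and the proof built on it. No result from the literature is used in that proof.

Section~\ref{sec:tR} fixes the definitions, Section~\ref{sec:FS} identifies
Takeuchi's product with a corner, and Section~\ref{sec:weak} proves the criterion.
The correspondence is deduced in Section~\ref{sec:main}.

\section{$\tR$-bialgebras}\label{sec:tR}

We work over a field $k$ and suppress summation signs in tensors. Let $R$ be an
algebra, $\ol R=\{\ol r\mid r\in R\}$ its opposite, and $R^e=R\ot\ol R$. An
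\emph{$R^e$-ring} is an algebra $H$ with an algebra map $R^e\to H$. The images of
$r$ and $\ol s$ in $H$ commute, and are again written $r$ and $\ol s$. For
example, $\End(R)$ is an $R^e$-ring, with $r\ol s$ acting by $x\mapsto rxs$.

For an $R^e$-ring $H$ put $T=H\ot H$, and let $I$ be the right ideal of $T$
generated by the elements
\[
 d_r=\ol r\ot1-1\ot r\qquad(r\in R).
\]
The tensor square and cube of $H$ over $R$ are
\[
 H\nt H=T/I,\qquad H\nt H\nt H=H^{\ot3}/(I\ot H+H\ot I).
\]
Let $\pi\colon T\to T/I$ be the projection. Takeuchi's product consists of the
classes $\pi(t)$ with $td_r\in I$ for all $r$, that is,
\[
 H\tR H=\{\pi(t)\mid tI\subset I\}.
\]
It is an $R^e$-ring, with $\pi(t)\pi(t')=\pi(tt')$ and
$r\ol s\mapsto\pi(r\ot\ol s)$.

A \emph{$\tR$-bialgebra} is an $R^e$-ring $H$ with maps of $R^e$-rings
$\Gamma\colon H\to H\tR H$ and $C\colon H\to\End(R)$ such that, in the notation
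$\Gamma(h)=h\se1\ot h\se2$ and $c(h)=C(h)(1)$,
\begin{gather}
 \Gamma(h\se1)\ot h\se2=h\se1\ot\Gamma(h\se2)\quad\text{in }H\nt H\nt H,
   \label{coass}\\
 c(h\se1)h\se2=h=\ol{c(h\se2)}h\se1.\label{counit}
\end{gather}
For any map of $R^e$-rings $C\colon H\to\End(R)$, the definition of $c$ gives
\begin{equation}\label{c}
 c(gh)=C(g)(c(h)),\qquad c(r\ol sh)=r\,c(h)\,s,\qquad c(r)=c(\ol r)=r.
\end{equation}

\section{Frobenius-separable base algebras}\label{sec:FS}

An \emph{idempotent Frobenius system} on $R$ consists of a linear form
$\phi\colon R\to k$ and an element $e=e\so1\ot e\so2\in R\ot R$ with
\begin{equation}\label{ifs}
 \phi(re\so1)e\so2=r=e\so1\phi(e\so2r)\quad(r\in R),\qquad e\so1e\so2=1.
\end{equation}
An algebra admitting one is called \emph{Frobenius-separable}. If $\tilde e$ is a
second copy of $e$, then
\begin{equation}\label{casimir}
 re\so1\ot e\so2=\tilde e\so1\phi(\tilde e\so2re\so1)\ot e\so2
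   =\tilde e\so1\ot\tilde e\so2r .
\end{equation}
In this section we fix $(\phi,e)$ and an $R^e$-ring $H$, and put
$p=\ol{e\so1}\ot e\so2\in T$. This element commutes with every $r\ot\ol s$.

\begin{Lem}\label{corner}
The element $p$ is idempotent, and $I=(1-p)T$. If the corner $pTp$ is made an
$R^e$-ring by $r\ol s\mapsto p(r\ot\ol s)$, then $\pi$ restricts to an isomorphism
of $R^e$-rings $pTp\to H\tR H$, with inverse $\pi(t)\mapsto pt$.
\end{Lem}
\begin{proof}
By \eqref{casimir} we have $pd_r=0$, hence $pI=0$. Since $e\so1e\so2=1$, we have
$p-1=d_{e\so1}(1\ot e\so2)\in I$. Thus $p(p-1)=0$ and $I=(1-p)T$, so that $pt$ is
the unique representative of $\pi(t)$ in $pT$. Finally, $tI\subset I$ means
$pt(1-p)=0$, that is, $pt\in pTp$.
\end{proof}

Consequently $\Gamma=\pi\Delta$ sets up a bijection between the maps of
$R^e$-rings $\Gamma\colon H\to H\tR H$ and the multiplicative linear maps
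$\Delta\colon H\to H\ot H$ with
\begin{equation}\label{base}
 \Delta(r\ol s)=p(r\ot\ol s)\qquad(r,s\in R).
\end{equation}
Indeed, such a $\Delta$ sends $1$ to $p$, and so takes values in $pTp$. We write
$\Delta(h)=h\sw1\ot h\sw2$.

\begin{Lem}\label{transfer}
Let $\Gamma$ and $\Delta$ correspond in this way, let $C\colon H\to\End(R)$ be a
map of $R^e$-rings, and put $\eps=\phi c$. Then $(H,\Gamma,C)$ is a
$\tR$-bialgebra if and only if $(H,\Delta,\eps)$ is a coalgebra.
\end{Lem}
\begin{proof}
By \eqref{base}, the multiplicative maps $(\Delta\ot\id)\Delta$ and
$(\id\ot\Delta)\Delta$ send $1$ to $(p\ot1)(1\ot p)$ and $(1\ot p)(p\ot1)$,
respectively. These are the same element $q$, because $R$ and $\ol R$ commute in
$H$. Hence the difference $D$ of the two maps satisfies $D(h)=qD(h)$. On the other
hand $q(I\ot H+H\ot I)=0$, since $pI=0$. So \eqref{coass}, which says that
$D(h)\in I\ot H+H\ot I$, is equivalent to $D(h)=0$.

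By \eqref{c} and \eqref{ifs} we have
$\eps(\ol{e\so1}g)e\so2=c(g)=e\so1\eps(e\so2g)$ for $g\in H$. Applying
$\eps\ot\id$ and $\id\ot\eps$ to
$\Delta(h)=p\Delta(h)=\ol{e\so1}h\sw1\ot e\so2h\sw2$ therefore gives
\[
 \eps(h\sw1)h\sw2=c(h\sw1)h\sw2,\qquad h\sw1\eps(h\sw2)=\ol{c(h\sw2)}h\sw1 .
\]
Thus \eqref{counit} is the counit axiom for $\eps$.
\end{proof}

\section{Weak bialgebras}\label{sec:weak}

In this section $H$ is an algebra and a coalgebra whose comultiplication is
multiplicative, and $p$ denotes $\Delta(1)=1\sw1\ot1\sw2$. One calls $H$ a
\emph{weak bialgebra} if, for all $f,g,h\in H$,
\begin{gather}
 (1\ot p)(p\ot1)=1\sw1\ot1\sw2\ot1\sw3=(p\ot1)(1\ot p),\label{U}\\
 \eps(fg\sw2)\eps(g\sw1h)=\eps(fgh)=\eps(fg\sw1)\eps(g\sw2h).\label{M}
\end{gather}
In the notation of \cite{Sch}, put
\[
 \eps_t(h)=\eps(1\sw1h)1\sw2,\qquad \eps_s'(h)=1\sw1\eps(1\sw2h),\qquad
 H_t=\eps_t(H).
\]

Without assuming \eqref{U} or \eqref{M}, define
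\begin{gather*}
 A=\{x\in H\mid\Delta(x)=p(x\ot1)\},\qquad
 B=\{y\in H\mid\Delta(y)=p(1\ot y)\},\\
 N=\{n\in H\mid\eps(Hn)=0\}.
\end{gather*}
Thus $N$ is the largest left ideal on which $\eps$ vanishes.

\begin{Lem}\label{ABN}
The spaces $A$ and $B$ are commuting subalgebras of $H$. The map $\eps_t$ is the
identity on $A$, the map $\eps_s'$ is the identity on $B$, and both vanish on
$N$. In particular $A\cap N=B\cap N=0$.
\end{Lem}
\begin{proof}
Let $x\in A$ and $y\in B$. Since $\Delta(h)p=\Delta(h)$, we have
\begin{equation}\label{move}
 \Delta(hx)=h\sw1x\ot h\sw2,\qquad\Delta(hy)=h\sw1\ot h\sw2y\qquad(h\in H).
\end{equation}
Hence $A$ and $B$, which contain $1$, are subalgebras. Moreover
$\Delta(xy)=p(x\ot y)=\Delta(yx)$, and $\Delta$ is injective since it has a counit.
Applying $\eps\ot\id$ to the equation defining $A$ gives $x=\eps_t(x)$, and applying
$\id\ot\eps$ to the one defining $B$ gives $y=\eps_s'(y)$. Both maps kill $N$ by
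definition.
\end{proof}

\begin{Prop}\label{criterion}
$H$ is a weak bialgebra if and only if
\[
 p\in B\ot A\qquad\text{and}\qquad A+N=H=B+N .
\]
In this case both sums are direct, and $\eps_t$ and $\eps_s'$ are the projections
along $N$ onto $A$ and $B$, respectively. In particular $A=H_t$.
\end{Prop}
\begin{proof}
The space $A$ is the kernel of $\lambda\colon x\mapsto\Delta(x)-p(x\ot1)$. The
first equation in \eqref{U} reads $(\id\ot\lambda)(p)=0$, so it means
$p\in H\ot A$. Likewise the second means $p\in B\ot H$. Thus \eqref{U} is
equivalent to $p\in B\ot A$. Assume this from now on, so that
$\eps_t(H)\subset A$ and $\eps_s'(H)\subset B$.

For $g=1$, the equations \eqref{M} say that $h-\eps_t(h)$ and $h-\eps_s'(h)$ lie
in $N$. Hence they imply $A+N=H=B+N$.

Conversely, assume $A+N=H=B+N$. The three terms of \eqref{M} are linear in $h$
and vanish for $h\in N$. So it suffices to check the first equation for $h\in A$
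and the second for $h\in B$. By \eqref{move} and the counit axiom,
$\eps(g\sw1h)g\sw2=gh$ in the first case and $g\sw1\eps(g\sw2h)=gh$ in the second.
Now multiply by $f$ on the left and apply $\eps$.

The last assertions follow from Lemma~\ref{ABN}.
\end{proof}

\section{Weak bialgebras are bialgebroids, and conversely}\label{sec:main}

\begin{Thm}\label{forward}
Let $H$ be a weak bialgebra. Then $R=H_t$ is a Frobenius-separable subalgebra, with
idempotent Frobenius system
\[
 \phi=\eps|_R,\qquad e=\eps_t(1\sw1)\ot1\sw2 .
\]
The map $r\ot\ol s\mapsto r\eps_s'(s)$ makes $H$ an $R^e$-ring, and $H$ is a
$\tR$-bialgebra with
\[
 \Gamma=\pi\Delta,\qquad C(h)(x)=\eps_t(hx).
\]
\end{Thm}
\begin{proof}
Write $\equiv$ for congruence modulo $N$. Congruences may be multiplied on the
left, and $\eps$ is constant on each class. By Proposition~\ref{criterion}, each
class contains exactly one element of $R=A$ and exactly one of $B$. So
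$r\mapsto\ol r:=\eps_s'(r)$ is the bijection $R\to B$ determined by
$\ol r\equiv r$, and its inverse is $\eps_t|_B$. Since $A$ and $B$ commute,
\begin{equation}\label{key}
 \ol s\,r=r\,\ol s\equiv rs\qquad(r,s\in R).
\end{equation}
In particular $\ol s\,\ol r\equiv\ol s\,r\equiv rs$, whence
$\ol s\,\ol r=\ol{rs}$. Also $\ol1=1$, so $H$ is an $R^e$-ring. The map $C$ is the
representation of $H$ on the left module $H/N\cong R$. It is a map of $R^e$-rings,
because $r\ol sx\equiv rxs$ by \eqref{key}.

Since $p\in B\ot A$, we have $e\in R\ot R$ and $p=\ol{e\so1}\ot e\so2$. For
$r\in R$, the definitions of $\eps_t$ and $\eps_s'$ now read
\[
 r=\eps(\ol{e\so1}r)e\so2\overset{\eqref{key}}=\phi(re\so1)e\so2,\qquad
 \ol r=\ol{e\so1}\phi(e\so2r),
\]
and $e\so1e\so2=\eps_t(1\sw1)1\sw2=(\eps\ot\id)(p^2)=(\eps\ot\id)(p)=1$. This is
\eqref{ifs}.

Finally, \eqref{base} holds by \eqref{move}, and $\eps=\phi c$ because
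$c(h)=\eps_t(h)\equiv h$. Lemma~\ref{transfer} completes the proof.
\end{proof}

The converse uses the other implication of Lemma~\ref{transfer} and of
Proposition~\ref{criterion}.

\begin{Thm}\label{backward}
Let $(\phi,e)$ be an idempotent Frobenius system on an algebra $R$. Every
$\tR$-bialgebra $(H,\Gamma,C)$ is a weak bialgebra with
\[
 \Delta(h)=\ol{e\so1}h\se1\ot e\so2h\se2,\qquad\eps(h)=\phi(C(h)(1)).
\]
\end{Thm}
\begin{proof}
By Lemmas~\ref{corner} and~\ref{transfer}, $(H,\Delta,\eps)$ is a coalgebra, and
$\Delta$ is multiplicative and satisfies \eqref{base}. The latter shows that $R$
maps into $A$ and $\ol R$ into $B$, so $\Delta(1)=\ol{e\so1}\ot e\so2\in B\ot A$.
By \eqref{c}, the kernel of $c$ is a left ideal. As $\eps=\phi c$ vanishes on it,
it lies in $N$. Again by \eqref{c}, the elements $h$, $c(h)$ and $\ol{c(h)}$ of $H$
have the same image under $c$. Hence
\begin{equation}\label{congr}
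 c(h)\equiv h\equiv\ol{c(h)}\pmod N,
\end{equation}
so $A+N=H=B+N$, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{Cor}\label{inverse}
The constructions in Theorems~\ref{forward} and~\ref{backward} are mutually
inverse, once $R$ is identified with $H_t$ by the structure map $R\to H$.
\end{Cor}
\begin{proof}
If we start from a weak bialgebra, then Lemma~\ref{corner} recovers $\Delta$ from
$\Gamma$, and we have seen that $\eps=\phi c$.

If we start from $(\phi,e)$ and $(H,\Gamma,C)$, then \eqref{congr} and
Proposition~\ref{criterion} give $\eps_t(h)=c(h)$ and $\eps_s'(h)=\ol{c(h)}$ in $H$.
Since $c(r)=r$, the map $R\to H$ is injective with image $H_t$. By \eqref{c},
\[
 \eps_s'(r)=\ol r,\qquad\eps_t(hr)=C(h)(r),\qquad\eps(r)=\phi(r),\qquad
 \eps_t(\ol{e\so1})\ot e\so2=e,
\]
and $\pi\Delta=\Gamma$ by Lemma~\ref{corner}. So all the data are recovered.
\end{proof}

\begin{Rem}
In particular, the weak bialgebra structures that yield a given $\tR$-bialgebra
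are in bijection with the idempotent Frobenius systems on $R$. The injectivity of
$R\to H$ and $\ol R\to H$, which is assumed in \cite[Rem.~5.6]{Sch}, is automatic
by \eqref{c}.
\end{Rem}

\begin{Rem}
The proof works over any commutative ring $k$. We used that $k$ is a field only to
deduce $p\in B\ot A$ from \eqref{U}. In general, applying the form
$g\mapsto\eps(gh)$ to an outer factor of \eqref{U} gives $\eps_t(h)\in A$ and
$\eps_s'(h)\in B$, so $A$ and $B$ are direct summands of $H$ by Lemma~\ref{ABN}.
Applying $\eps$ to the middle factor gives
$(\id\ot\eps_t)(p)=p=(\eps_s'\ot\id)(p)$, whence
$p=(\eps_s'\ot\eps_t)(p)\in B\ot A$.
\end{Rem}

\end{document}
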